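\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{Extensions of Weyl modules reduce to the case of one hook}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in every positive characteristic, the dimensions of all groups $\Ext^i(\Delta(\lambda),\Delta(\mu))$ between Weyl modules of general linear groups are given by an explicit formula in the dimensions of groups $\Ext^j(\Delta(\h),\Delta(\nu))$, where $\h$ is a hook. The hook may be taken to be a single column. The same groups determine the cohomology of the Borel subgroup with coefficients in any character.
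\end{abstract}

\section{Introduction}
The subject of this paper is the groups $\Ext^i(\Delta(\lambda),\Delta(\mu))$ between Weyl modules of the general linear group, over the integers and over a field $\K$ of characteristic $p>0$. The modular groups include the homomorphism spaces between Weyl modules, and the orders of the integral groups enter Jantzen's sum formula \cite{AK}. No general description is known, and they have been studied one family of partitions at a time.

Kulkarni \cite{Ku} treated partitions that differ by a root, and Parker \cite{Pa} treated $SL_2$. Many of the other results concern hooks. Akin \cite{Ak} considered a column and a row. For two hooks, integral groups were computed by Maliakas \cite{Ma}, Maliakas and Stergiopoulou \cite{MS} and Stergiopoulou \cite{St}, and all the modular dimensions by Raicu and VandeBogert \cite{RV2}. The next case is that of one hook and one arbitrary partition. When the hook is a row or a column, the modular $\Hom$ is known from James \cite{Jam}, the integral $\Ext^1$ from \cite{Ku}, and the modular $\Ext^1$ from Donkin and Geranios \cite{DG}. These groups also compute the low degree cohomology of Specht modules \cite{KN}, and the stable cohomology of Schur functors of the cotangent bundle of projective space \cite{RV1,RV2}.

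We prove that over $\K$ this case is equivalent to the whole problem. For partitions $\lambda,\mu$ of $r$, put
\[
P(\lambda,\mu)=\sum_{i}\dim_\K\Ext^{i}(\Delta(\lambda),\Delta(\mu))\,t^{r-i}.
\]
Suppose that $\mu$ has at most $n$ parts and that $q$ is a large power of $p$. From the rectangle $(q^n)$ with $n$ rows of length $q$, remove a rotated copy of $\mu$, and attach the conjugate $\lambda'$ underneath. This gives the partition
\[
\nu=(q-\mu_n,\dots,q-\mu_1,\lambda'_1,\lambda'_2,\dots)
\]
of $nq$. Let $\h$ be the hook of size $nq$ whose first row has some fixed length. Our main result (Theorem \ref{main}) is that, as power series in $t$,
\[
P(\lambda,\mu)=\lim_{q\to\infty}\frac{P(\h,\nu)}{P(\h,(q^n))},
\]
and that a single explicit value of $q$ gives all the coefficients of $P(\lambda,\mu)$. There is no restriction on $p$, $\lambda$ or $\mu$. The theorem is a reduction and does not evaluate the hook groups. Over $\Z$ it recovers the number of cyclic summands of each $p$-primary component, but not their orders.

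The proof has two steps. We first identify the $\Ext$ groups between any two Weyl modules, over $\Z$ or $\K$, with a single weight space of the homology of a unitriangular group (Theorem \ref{unip}). This step rests on the relation between Koszul, Ringel and Serre duality found by Cha{\l}upnik, Touz\'e and Krause \cite{Ch,To,Kr}. For a column it is essentially contained in \cite[Theorem 1.1]{RV2}; see also \cite{HN}. We then show that these weight spaces factor in low degrees (Theorem \ref{prod}). Here we use a filtration and a count of $p$-adic digits that go back to the work on generic cohomology \cite{CPSK}.

In Section 5 we show that the groups $\Ext^j(\Delta(\xi),\Delta(d))$ determine the cohomology of the Borel subgroup with coefficients in any character. The computation of the latter is another open problem; see the survey \cite{Be}. We deduce a formula for the cohomology of an infinite family of Specht modules in all degrees up to $2p-4$.

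\section{Recollections}

\subsection{Notation}
The ground ring $R$ is $\Z$ or $\K$. Groups are group schemes over $R$, their modules are rational, and $M^\vee=\Hom_R(M,R)$. For a free module $Y$ of finite rank, $D_rY$, $\wedge^rY$ and $\Sym^rY$ are its divided, exterior and symmetric powers. We write $\Delta_\lambda Y$ and $\nabla_\lambda Y$ for the Weyl and Schur functors, which are $K_\lambda Y$ and $L_{\lambda'}Y$ in \cite{ABW}. Thus $(\Delta_\lambda Y)^\vee\simeq\nabla_\lambda(Y^\vee)$.

Let $F$ be free of rank $n$. We put $\Delta(\lambda)=\Delta_\lambda F$, so that $\Delta(r)=D_r$ and $\Delta(1^r)=\wedge^r$. Polynomial $GL(F)$-modules of degree $r$ are the modules of the Schur algebra $S(n,r)=D_r(F\otimes F^\vee)$, and their $\Ext$ groups are the same in the two categories. The groups $\Ext^i(\Delta(\lambda),\Delta(\mu))$ do not depend on $n$, as long as $\lambda$ and $\mu$ have at most $n$ parts, and we always take the rank this large. For $\lambda=\mu$ they consist of $R$ in degree $0$. See \cite[Section 1]{Ku} for these facts.

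Let $B=TU$ be the group of upper triangular matrices in $GL_n$, with $T$ diagonal and $U$ unitriangular. By Kempf's vanishing theorem, for a dominant weight $\lambda$ and a $GL_n$-module $M$ we have natural isomorphisms
\begin{equation}\label{kempf}
\Ext^i_{GL_n}(\Delta(\lambda),M)\simeq\Ext^i_B(\lambda,M)\simeq H^i(U,M)_\lambda,
\end{equation}
where the subscript denotes a weight space \cite[II.4 and II.B]{Ja}. The same holds for products of general linear groups.

\subsection{Cauchy filtrations}
\begin{lm}\label{cauchy}
Let $\lambda$ be a partition of $r$ with at most $n$ parts, and let $Y$ be a free module of finite rank on which $GL(F)$ acts trivially. There are isomorphisms of strict polynomial functors of $Y$,
\begin{align*}
\Hom_{GL(F)}(\Delta(\lambda),\Sym^r(F\otimes Y))&\simeq\nabla_\lambda Y,\\
\Hom_{GL(F)}(\Delta(\lambda),\wedge^r(F\otimes Y))&\simeq\Delta_{\lambda'}Y,
\end{align*}
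and the corresponding higher $\Ext$ groups vanish.
\end{lm}
\begin{proof}
By \cite[Theorems III.1.4 and III.2.4]{ABW}, the two modules have natural filtrations with quotients $\nabla_\kappa F\otimes\nabla_\kappa Y$ and $\nabla_\kappa F\otimes\Delta_{\kappa'}Y$ respectively, one for each partition $\kappa$ of $r$. The group $\Ext^i(\Delta(\lambda),\nabla_\kappa F)$ is $R$ if $i=0$ and $\kappa=\lambda$, and is zero otherwise \cite[II.4.13 and II.B.4]{Ja}.
\end{proof}

\subsection{A resolution of divided powers}
Let $E_\bullet$ be the nerve of the additive group of $R$. This is the simplicial module with $E_j=R^j$ whose face maps delete the first coordinate, add two adjacent coordinates, or delete the last coordinate. Let $E^\bullet$ be the dual cosimplicial module. We denote normalized complexes by $N$. Their terms are natural direct summands of the terms of the unnormalized complexes, and they have the same homology.

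Let $Z$ be free of finite rank. The vector group with coordinate ring $\Sym Z$ has Hochschild complex $\Sym(Z\otimes E^\bullet)$. For $r\ge1$, the complex $N\wedge^r(Z\otimes E_\bullet)$ is the degree $r$ part of the bar construction of the exterior algebra. It is concentrated in degrees $1,\dots,r$, and there is a natural exact sequence
\begin{equation}\label{bar}
0\to D_rZ\to N_r\wedge^r(Z\otimes E_\bullet)\to\cdots\to N_1\wedge^r(Z\otimes E_\bullet)\to0.
\end{equation}
This is the Koszul property of the exterior algebra, or Quillen's d\'ecalage isomorphism \cite[I.4.3.2.1]{Il}.

\subsection{The groups $H^j(\chi)$}
Let $U\subset GL_m$ be the unitriangular group. Its coordinate function $u_{kl}$, $k<l$, has weight $\epsilon_l-\epsilon_k$, and the coproduct is
\begin{equation}\label{cop}
u_{kl}\mapsto u_{kl}\otimes1+1\otimes u_{kl}+\sum_{k<s<l}u_{ks}\otimes u_{sl}.
\end{equation}
The normalized Hochschild complex of $U$ has terms $I^{\otimes j}$, where $I$ is the augmentation ideal of $R[U]$. The cup product is concatenation of tensors. For $\chi\in\Z^m$, let $C(\chi)$ be the part of this complex of weight $\chi$, and put
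\[
H^j(\chi)=H^j(C(\chi))=H^j(U,R)_\chi=H^j(B,-\chi).
\]
Over $\K$ we put $G(\chi)=\sum_j\dim H^j(\chi)\,t^j$.

Let $c_i(\chi)$ be minus the sum of the first $i$ entries of $\chi$. On the weight of $u_{kl}$, the function $c_i$ is $1$ if $k\le i<l$ and $0$ otherwise. We call $\chi$ \emph{admissible} if $c_m(\chi)=0$ and all $c_i(\chi)\ge0$. The complex $C(\chi)$ is bounded, its terms are free of finite rank, and it is zero unless $\chi$ is admissible. We put $\chi^*=(-\chi_m,\dots,-\chi_1)$, and write $(\chi,\psi)$ for the concatenation of two sequences.

\begin{lm}\label{elem}
Let $\chi$ and $\psi$ be admissible.
\begin{enumerate}
\item Adding zeros at either end of $\chi$ does not change $C(\chi)$.
\item $G(\chi,\psi)=G(\chi)G(\psi)$.
\item $C(\chi^*)\simeq C(\chi)$.
\end{enumerate}
\end{lm}
\begin{proof}
If $c_i$ vanishes on a weight, then no cochain of that weight involves a variable $u_{kl}$ with $k\le i<l$. Hence restriction to the block diagonal subgroup of $U$, with first block of size $i$, is bijective on cochains of that weight. This gives (1), and (2) follows from the K\"unneth formula. For (3), use the automorphism of $B$ obtained by composing the inverse transpose with reversal of the basis.
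\end{proof}

We recall the cohomology ring of the additive group over $\K$, from \cite[Theorem 4.1]{CPSK} or \cite[I.4.27]{Ja}. For odd $p$,
\begin{equation}\label{ga}
H^*(\mathbb{G}_a,\K)=\wedge(x_0,x_1,\dots)\otimes\K[y_1,y_2,\dots],
\end{equation}
where $x_s$ has degree $1$, $y_s$ has degree $2$, and both have $p^s$ times the weight of the coordinate function. For $p=2$ the ring is $\K[x_0,x_1,\dots]$. We call $s$ the \emph{level} of the generator $x_s$ or $y_s$. For every $p$, the polynomials $Q_k=G(-k,k)$ are therefore given by
\begin{equation}\label{Q}
\sum_{k\ge0}Q_kz^k=(1+tz)\prod_{s\ge1}\frac{1+tz^{p^s}}{1-t^2z^{p^s}}.
\end{equation}

\subsection{Summary of notation}
\begin{itemize}
\item $P(\lambda,\mu)$: the polynomial in which $\dim\Ext^i(\Delta(\lambda),\Delta(\mu))$ is the coefficient of $t^{|\lambda|-i}$ (Section 1).
\item $E_\bullet$, $E^\bullet$, $N$: the nerve of $R$, its dual, and normalization (subsection 2.3).
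\item $C(\chi)$, $H^j(\chi)$, $G(\chi)$: the cochains of $U$ of weight $\chi$, their cohomology, and its Poincar\'e polynomial (subsection 2.4).
\item $c_i(\chi)$, $\chi^*$: the negated partial sums and the negated reverse of $\chi$ (subsection 2.4).
\end{itemize}

\section{$\Ext^i(\Delta(\lambda),\Delta(\mu))$}
In this section $R$ is $\Z$ or $\K$, and $r\ge1$. We show that the complex $C(\mu^*,\lambda')$ computes the extensions between $\Delta(\lambda)$ and $\Delta(\mu)$. For complexes, $\simeq$ means isomorphism in the derived category of $R$-modules.

\subsection{The complex $C(\mu^*,\kappa)$}
\begin{lm}\label{levi}
Let $\mu=(\mu_1,\dots,\mu_n)$ and $\kappa$ be partitions of $r$, and let $F$ have rank $n$. Then
\[
C(\mu^*,\kappa)\simeq\RHom_{GL(F)}\big(\Delta(\mu),N\nabla_\kappa(F\otimes E^\bullet)\big).
\]
\end{lm}
\begin{proof}
Let $\kappa$ have $\ell$ parts, and put $V=R^n$, $W=R^\ell$, $L=GL(V)\times GL(W)$ and $\chi=(\mu^*,\kappa)$. The upper triangular group $B$ of $GL(V\oplus W)$ is the semidirect product of $B_L=B\cap L$ and the normal vector subgroup $A$ given by the upper right block. We have $R[A]=\Sym(V^\vee\otimes W)$. Taking derived invariants under $A$ first \cite[I.6.6 and I.6.7]{Ja}, we get
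\[
C(\chi)\simeq\RHom_B(\chi,R)\simeq\RHom_{B_L}\big(\chi,N\Sym(V^\vee\otimes W\otimes E^\bullet)\big).
\]
The second argument is a complex of $L$-modules. By the action of the centre of $GL(W)$, only its summand $\Sym^r$ contributes. The weight $\chi$ is dominant for $L$, with Weyl module $\Delta_\mu(V^\vee)\otimes\Delta_\kappa W$. Thus \eqref{kempf} gives
\[
C(\chi)\simeq\RHom_L\big(\Delta_\mu(V^\vee)\otimes\Delta_\kappa W,\ N\Sym^r(V^\vee\otimes W\otimes E^\bullet)\big).
\]
Now take derived invariants under $GL(W)$. By Lemma \ref{cauchy} with $Y=V^\vee\otimes E^j$, the terms of the second argument are acyclic for $\Hom_{GL(W)}(\Delta_\kappa W,-)$, and this functor produces the complex $N\nabla_\kappa(V^\vee\otimes E^\bullet)$ of $GL(V)$-modules. It remains to put $F=V^\vee$.
\end{proof}

\subsection{Duality}
\begin{lm}\label{dual}
Let $\lambda,\mu$ be partitions of $r$ with at most $n$ parts, and let $S=S(n,r)$. Let $X_*$ be a finite resolution of $\Delta(\lambda)$ by finitely generated projective $S$-modules; one exists by \cite{AB}. Then
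\[
\Hom_S(X_*,\Delta(\mu))^\vee\simeq\RHom_S\big(\Delta(\mu),N\nabla_{\lambda'}(F\otimes E^\bullet)\big)[r].
\]
\end{lm}
\begin{proof}
For a finitely generated projective module $X$ we have, naturally in $X$,
\[
\Hom_S(X,\Delta(\mu))^\vee\simeq\big(\Hom_S(X,S)\otimes_S\Delta(\mu)\big)^\vee\simeq\Hom_S\big(\Delta(\mu),\Hom_S(X,S)^\vee\big).
\]
The module $\Hom_S(X,S)^\vee$ is a summand of a sum of copies of $S^\vee$. Moreover $\Ext^i_S(\Delta(\mu),S^\vee)=\Ext^i_R(\Delta(\mu),R)=0$ for $i>0$. Hence
\begin{equation}\label{nak}
\Hom_S(X_*,\Delta(\mu))^\vee\simeq\RHom_S\big(\Delta(\mu),\Hom_S(X_*,S)^\vee\big).
\end{equation}

The sequence \eqref{bar} for $Z=F\otimes F^\vee$ is a resolution $S\to J^*$ of $S$-bimodules, where
\[
J^i=N_{r-i}\wedge^r(F\otimes F^\vee\otimes E_\bullet).
\]
The left action is through $F$ and the right action is through $F^\vee$. By Lemma \ref{cauchy} with $Y=F^\vee\otimes E_j$, each $J^i$ is acyclic for $\Hom_S(\Delta(\lambda),-)$, and
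\[
\Hom_S(\Delta(\lambda),J^*)=N_{r-*}\Delta_{\lambda'}(F^\vee\otimes E_\bullet).
\]
We thus have quasi-isomorphisms of complexes of right $S$-modules
\[
\Hom_S(X_*,S)\longrightarrow\mathrm{Tot}\,\Hom_S(X_*,J^*)\longleftarrow N_{r-*}\Delta_{\lambda'}(F^\vee\otimes E_\bullet).
\]
All three are bounded complexes of free $R$-modules of finite rank, so the duals of these maps are quasi-isomorphisms too. The dual of the last complex is $N\nabla_{\lambda'}(F\otimes E^\bullet)[r]$. Substituting it in \eqref{nak} proves the lemma.
\end{proof}

\begin{theo}\label{unip}
Let $\lambda,\mu$ be partitions of $r$. Over $\Z$ or $\K$, and for all $i$,
\[
\Ext^i(\Delta(\lambda),\Delta(\mu))\simeq H_{r-i}\big(C(\mu^*,\lambda')^\vee\big).
\]
In particular, over $\K$ we have $P(\lambda,\mu)=G(\mu^*,\lambda')$, and this is a polynomial of degree at most $r$.
\end{theo}
\begin{proof}
By Lemma \ref{elem}(1) we may pad $\mu$ with zeros, so that it has $n$ entries and $\lambda$ has at most $n$ parts. Lemma \ref{levi} with $\kappa=\lambda'$ and Lemma \ref{dual} give
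\[
\Hom_S(X_*,\Delta(\mu))^\vee\simeq C(\mu^*,\lambda')[r].
\]
Both sides are bounded complexes of free modules of finite rank, and we dualize once more.
\end{proof}

Together with Lemma \ref{elem}(3), this recovers the known symmetry $P(\lambda,\mu)=P(\mu',\lambda')$ of \cite{AB}.

\section{$\Ext^i(\Delta(\h),\Delta(\nu))$}
From now on $R=\K$, unless stated otherwise. This section proves the main result.

\begin{theo}\label{main}
Let $\lambda,\mu$ be partitions of $r\ge1$, where $\mu$ has at most $n$ parts. Let $e>f$ be integers with $p^f>r$, and put
\[
q=p^e,\qquad \delta=(p-1)(e-f+1),\qquad \nu=(q-\mu_n,\dots,q-\mu_1,\lambda').
\]
Let $\h=(a,1^b)$ be a hook with $a+b=nq$ and $1\le a\le p^f$. Then
\begin{equation}\label{cong}
P(\h,\nu)\equiv P(\h,(q^n))\,P(\lambda,\mu)\pmod{t^\delta}.
\end{equation}
If $\delta\ge n+a+r$, then the lowest term of $P(\h,(q^n))$ is $t^{n+a-1}$, and for $0\le i\le r$ the dimension of $\Ext^i(\Delta(\lambda),\Delta(\mu))$ is the coefficient of $t^{r-i}$ in the power series $P(\h,\nu)/P(\h,(q^n))$.
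\end{theo}

Note that $\nu$ is a partition of $nq$, because $q>2r\ge\mu_1+\lambda'_1$. The groups with $i>r$ vanish by Theorem \ref{unip}.

\subsection{A product formula}
\begin{lm}\label{digits}
Let $e\ge f\ge0$, $0\le c<p^f$ and $k\ge0$. Suppose that $c+kp^e$ is written as a sum of at most $(p-1)(e-f+1)$ terms $p^s$ with $s\ge0$. Then the terms with $s<f$ add up to $c$.
\end{lm}
\begin{proof}
Let $n_s$ be the number of terms equal to $p^s$, and let $d_s$ be the base $p$ digits of $c+kp^e$. The carries $z_s\ge0$ of the addition satisfy $z_0=0$ and $n_s+z_s=d_s+pz_{s+1}$. Hence
\[
\sum_{s<f}n_sp^s=c+z_fp^f,\qquad \sum_sn_s=\sum_sd_s+(p-1)\sum_sz_s.
\]
Suppose that $z_f>0$. Since $d_s=0$ for $f\le s<e$, all of $z_f,\dots,z_e$ are positive. Some $d_s$ is positive as well, because the sum is nonzero. So there are more than $(p-1)(e-f+1)$ terms, a contradiction.
\end{proof}

\begin{theo}\label{prod}
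Let $\chi,\eta\in\Z^m$ be admissible. Let $e\ge f\ge0$, and suppose that $c_i(\chi)<p^f$ for all $i$. Put $q=p^e$ and $\delta=(p-1)(e-f+1)$. Then the cup product
\[
\bigoplus_{u+v=j}H^u(\chi)\otimes H^v(q\eta)\longrightarrow H^j(\chi+q\eta)
\]
is an isomorphism for $j<\delta$. Thus $G(\chi+q\eta)\equiv G(\chi)G(q\eta)\pmod{t^\delta}$.
\end{theo}
\begin{proof}
Give the Hochschild complex of $U$ the decreasing filtration by total degree in the variables $u_{kl}$. It is finite in each weight and is respected by the cup product. By \eqref{cop} it is preserved by the differential, and the associated graded complex is the normalized Hochschild complex of the vector group with coordinates $u_{kl}$. The cohomology ring $\mathcal A$ of the latter is a tensor product of copies of $H^*(\mathbb G_a,\K)$, one for each pair $k<l$. Write $\mathcal A=\mathcal A'\otimes\mathcal A''$, where $\mathcal A'$ is generated by the generators of level less than $f$, and $\mathcal A''$ by the others.

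Consider a monomial in $\mathcal A$ of weight $\chi+q\eta$ and cohomological degree at most $\delta$. It has at most $\delta$ factors. For each $i$, the number $c_i(\chi)+qc_i(\eta)$ is a sum of terms $p^s$, one for each factor of level $s$ whose pair satisfies $k\le i<l$. By Lemma \ref{digits}, the factors of level less than $f$ contribute exactly $c_i(\chi)$. Their product therefore has weight $\chi$. This shows that
\[
\mathcal A_{\chi+q\eta}=\mathcal A'_\chi\otimes\mathcal A''_{q\eta}\quad\text{in degrees at most }\delta.
\]
The special cases $\eta=0$ and $\chi=0$ give $\mathcal A_\chi=\mathcal A'_\chi$ and $\mathcal A_{q\eta}=\mathcal A''_{q\eta}$ in the same degrees. So the multiplication $\mathcal A_\chi\otimes\mathcal A_{q\eta}\to\mathcal A_{\chi+q\eta}$ is bijective in degrees at most $\delta$.

The mapping cone of $C(\chi)\otimes C(q\eta)\to C(\chi+q\eta)$ thus has a finite filtration whose associated graded complex has no cohomology in degrees less than $\delta$. The same is then true of the cone, and its long exact sequence gives the theorem.
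\end{proof}

\subsection{Rectangles}
\begin{lm}\label{rect}
Let $q$ be a power of $p$. The lowest term of $G(-nq,(q^n))$ is $t^n$.
\end{lm}
\begin{proof}
We apply Lemma \ref{levi} with $F$ of rank one, $\mu=(nq)$ and $\kappa=(q^n)$. Since $GL_1$ is a torus, the cohomology in question is that of $\nabla_\kappa(E^\bullet)$. The Weyl module of $GL_n$ of highest weight $\kappa$ is $\det^q$. By Lemma \ref{cauchy}, $\nabla_\kappa(E^j)$ is therefore the space of polynomial functions $\phi(w_1,\dots,w_j)$ of $j$ vectors in $\K^n$ that satisfy
\[
\phi(gw_1,\dots,gw_j)=\det(g)^q\phi(w_1,\dots,w_j)
\]
identically in $g$. The differential is the Hochschild differential of the vector group $\K^n$.

The module $\nabla_\kappa(E^j)$ is zero for $j<n$. For $j=n$ it is one dimensional, spanned by $\det(w_1,\dots,w_n)^q$. This function is additive in each variable, since $q$ is a power of $p$. Hence it is a cocycle.
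\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\tau=(-1,\dots,-1,a-1)\in\Z^a$ and $\eta=(0^{a-1},-n,1^n)$. We have $G(\tau)=t^{a-1}$. This is clear for $a=1$, and for $a>1$ it is Theorem \ref{unip} with both partitions equal to $(1^{a-1})$.

Since $\h'=(b+1,1^{a-1})$ and $-(b+1)=a-1-nq$, we have
\begin{align*}
((\h')^*,\nu)&=(\tau,\mu^*,\lambda')+q\,(\eta,0^{\lambda_1}),\\
((\h')^*,(q^n))&=(\tau,0^n)+q\,\eta,
\end{align*}
where $\mu^*$ has $n$ entries. By Theorem \ref{unip} and Lemma \ref{elem}(3), the polynomials $G$ of the left hand sides are $P(\h,\nu)$ and $P(\h,(q^n))$.

All the weights on the right are admissible. On $(\tau,\mu^*,\lambda')$ and $(\tau,0^n)$, every $c_i$ is at most $\max(a-1,r)<p^f$. So Theorem \ref{prod} applies. Using Lemma \ref{elem} and Theorem \ref{unip} again, we obtain modulo $t^\delta$
\begin{align*}
P(\h,\nu)&\equiv t^{a-1}\,G(-nq,(q^n))\,P(\lambda,\mu),\\
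P(\h,(q^n))&\equiv t^{a-1}\,G(-nq,(q^n)).
\end{align*}
This proves \eqref{cong}.

Suppose that $\delta\ge n+a+r$. The second congruence and Lemma \ref{rect} show that the lowest term of $P(\h,(q^n))$ is $t^{n+a-1}$. Dividing \eqref{cong} by this polynomial, we see that $P(\h,\nu)/P(\h,(q^n))$ is a power series congruent to $P(\lambda,\mu)$ modulo $t^{r+1}$. \qed

\medskip
For distinct partitions $\lambda,\mu$ of $r$, the integral groups $\Ext^i(\Delta(\lambda),\Delta(\mu))$ are finite. Let $\rho_i$ be the number of cyclic summands of their $p$-primary components, and put $P_\Z(\lambda,\mu)=\sum_i\rho_it^{r-i}$.

\begin{cor}
In the setting of Theorem \ref{main}, if $\lambda\ne\mu$, then
\[
P_\Z(\h,\nu)\equiv(1+t)\,P_\Z(\h,(q^n))\,P_\Z(\lambda,\mu)\pmod{t^\delta}.
\]
\end{cor}
\begin{proof}
The hook $\h$ differs from $\nu$ and from $(q^n)$, because $a\le p^f<q-r$. For distinct partitions, the universal coefficient theorem \cite[Theorem 5.3]{AB} gives $P=(1+t)P_\Z$. Substitute this in \eqref{cong} and cancel $1+t$.
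\end{proof}

\section{$\Ext^i(\Delta(\xi),D_d)$}
Theorem \ref{main} uses the hook groups in high degrees, and it recovers $G(\chi)$ for the weights $\chi=(\mu^*,\lambda')$. We now recover $G(\chi)$ for every $\chi$, using low degrees and the explicit polynomials \eqref{Q}.

\begin{theo}\label{low}
Let $\chi\in\Z^{m+1}$ be admissible, $m\ge1$. Choose $f\ge0$ with $c_i(\chi)<p^f$ for all $i$, and let $g\ge2$. Put
\[
q_i=p^{f+(m+1-i)g},\qquad k_i=q_i+c_i(\chi)\quad(1\le i\le m),\qquad k_{m+1}=0.
\]
Choose $d\ge2k_1$ such that $d+m+1$ is divisible by a power of $p$ greater than $k_1$. Then
\[
\xi=(d-k_1+m,\ k_1-k_2-1,\ \dots,\ k_m-k_{m+1}-1)
\]
is a partition of $d$, and
\[
\sum_j\dim\Ext^j(\Delta(\xi),D_d)\,t^{j+m}\equiv Q_{q_1}\cdots Q_{q_m}\,G(\chi)\pmod{t^{(p-1)g}}.
\]
\end{theo}

\subsection{A shift of degrees}
The next lemma uses the Grothendieck--Cousin complex of projective space \cite{Ke}. Its last step is a congruence of binomial coefficients of the kind used for periodicity in \cite{MS2}. A related duality between hooks and two-column partitions is \cite[Theorem 6.12]{RV1}.

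\begin{lm}\label{shift}
Let $\kappa$ be a partition of $k$ with exactly $m$ parts. Let $d\ge2k$, and suppose that $d+m+1$ is divisible by a power $p^e>k$. Put $\xi=(d-k+m,\kappa_1-1,\dots,\kappa_m-1)$. Then for all integers $j$,
\[
\Ext^j(\Delta(\xi),D_d)\simeq H^{j+m}(-k,\kappa).
\]
\end{lm}
\begin{proof}
We work in $GL_{m+1}$ and number the coordinates $0,\dots,m$. Put $\theta=(-k,\kappa)$. Let $v_0,\dots,v_m$ be the standard basis and $z_0,\dots,z_m$ the dual basis.

\emph{Step 1.} The ideal $I_i=(z_{i+1},\dots,z_m)$ of $\K[z_0,\dots,z_m]$ is $B$-stable. Let $L_i$ be the degree zero part of the local cohomology module $H^{m-i}_{I_i}(\K[z_0,\dots,z_m])$. It has as a basis the Laurent monomials of degree zero in which $z_0,\dots,z_i$ have nonnegative exponents and the other variables have negative exponents. In particular $L_m=\K$. Let $M_i$ be obtained in the same way after inverting $z_i$. The exact sequences of local cohomology give short exact sequences of $B$-modules
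\begin{equation}\label{cousin}
0\to L_i\to M_i\to L_{i-1}\to0,\qquad 1\le i\le m.
\end{equation}

We claim that $H^*(U,M_i)_\theta=0$ for $1\le i\le m$. Let $U'\subset U$ be the stabilizer of $v_i$, which is defined by $u_{li}=0$ for $l<i$. The $B$-orbit of the line $\K v_i$ is the affine space $B/TU'$, with coordinates $z_l/z_i$ for $l<i$. Filter $M_i$ by the annihilators of the powers of $I_i$. Each quotient is a $B$-equivariant free module over the coordinate ring of the orbit. Its basis consists of the monomials $\prod_{l>i}(z_i/z_l)^{\beta_l}$ with all $\beta_l\ge1$ and $\sum\beta_l$ fixed. So each quotient is $\mathrm{ind}_{TU'}^BY$, where the weights of the fibre $Y$ have the form $\sum_{l>i}\beta_l(\epsilon_l-\epsilon_i)$.

Since the orbit is affine, Shapiro's lemma gives
\[
H^*(U,\mathrm{ind}_{TU'}^BY)_\theta\simeq H^*(U',Y)_\theta.
\]
Every weight of $Y$ and of $\K[U']$ has $i$-th coordinate at most $0$, while $\theta_i=\kappa_i>0$. Hence the Hochschild complex on the right is zero in weight $\theta$. Cohomology commutes with direct limits, so the claim follows. From \eqref{cousin} we obtain
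\begin{equation}\label{L0}
H^j(U,L_0)_\theta\simeq H^{j+m}(\theta).
\end{equation}

\emph{Step 2.} For $\alpha=(\alpha_1,\dots,\alpha_m)\in\Z_{\ge0}^m$ with sum $|\alpha|\le k-m$, put $\alpha_0=d-|\alpha|$ and
\begin{align*}
v_\alpha&=v_0^{(\alpha_0)}v_1^{(\alpha_1)}\cdots v_m^{(\alpha_m)}\in D_d,\\
z_\alpha&=z_0^{|\alpha|+m}z_1^{-\alpha_1-1}\cdots z_m^{-\alpha_m-1}\in L_0.
\end{align*}
The $v_\alpha$ span the $B$-submodule $D'\subset D_d$ formed by the weights whose $0$-th coordinate is at least that of $\xi$. The $z_\alpha$ span the $B$-submodule $L'\subset L_0$ defined in the same way by $\theta$. The weights of $\K[U]$ have $0$-th coordinate at most $0$, so
\[
H^j(U,D_d)_\xi=H^j(U,D')_\xi,\qquad H^j(U,L_0)_\theta=H^j(U,L')_\theta.
\]
The bijection $v_\alpha\mapsto z_\alpha$ adds $(-d-m,1,\dots,1)=\theta-\xi$ to every weight. By \eqref{kempf} and \eqref{L0}, it remains to show that it commutes with the root subgroups of $U$.

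For $i<l$, consider the element that acts by $v_l\mapsto v_l+xv_i$ and $z_i\mapsto z_i-xz_l$. It sends $v_\alpha$ to a sum over $0\le s\le\alpha_l$ of the basis elements obtained by moving $s$ from $\alpha_l$ to $\alpha_i$, with coefficients $\binom{\alpha_i+s}{s}x^s$. It does the same to $z_\alpha$, with coefficients
\[
\binom{w}{s}(-x)^s=\binom{-w-1+s}{s}x^s,
\]
where $w$ is the exponent of $z_i$ in $z_\alpha$. For $i\ge1$ we have $-w-1=\alpha_i$. For $i=0$ we have $-w-1=-|\alpha|-m-1\equiv\alpha_0\pmod{p^e}$. Since $s<p^e$, the coefficients agree in $\K$ in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{low}}
Put $\kappa_i=k_i-k_{i+1}$. For $i<m$ we have $k_i\ge4q_{i+1}>2k_{i+1}$, so $\kappa_i>k_{i+1}\ge\kappa_{i+1}$. Also $\kappa_m>0$. Thus $\kappa$ is a partition of $k_1$ with exactly $m$ parts, and $\xi$ is a partition of $d$. By Lemma \ref{shift}, the left hand side of the congruence is $G(-k_1,\kappa)$.

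Let $\eta_i$ be the admissible weight on which $c_i$ is $1$ and every other $c_l$ is $0$. Then
\[
(-k_1,\kappa)=\chi+q_m\eta_m+\dots+q_1\eta_1,
\]
and $G(q_i\eta_i)=Q_{q_i}$ by Lemma \ref{elem}(1). We add these terms to $\chi$ in the order written. Let $q_i=p^{e_i}$. Just before $q_i\eta_i$ is added, every $c_l$ is less than $2p^{e_i-g}\le p^{e_i-g+1}$. By Theorem \ref{prod}, the addition multiplies $G$ by $Q_{q_i}$ modulo $t^{(p-1)g}$. The result follows after $m$ steps. \qed

\medskip
For a power $q>1$ of $p$, formula \eqref{Q} gives
\begin{equation}\label{Qlow}
Q_q\equiv t+t^2\pmod{t^{2p-1}}.
\end{equation}
Indeed, consider a contribution to the coefficient of $z^q$ that does not come from the factor with $p^s=q$. If $s$ is the least index that it uses, then the exponent of $z$ taken from that factor is divisible by $p^{s+1}$. This excludes the factor $1+tz$, and it forces the exponent of $t$ to be at least $2p-1$.

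In particular each $Q_{q_i}/t$ is an invertible power series. For large $g$, Theorem \ref{low} therefore gives all of $G(\chi)$. With Theorem \ref{unip} and the symmetry $P(\xi,(d))=P((1^d),\xi')$, we obtain the following.

\begin{cor}\label{equiv}
Fix $p$ and let the rank vary. By the formulas above, each of the following families of dimensions determines the other two:
\begin{enumerate}
\item those of $\Ext^i(\Delta(\lambda),\Delta(\mu))$, for all partitions $\lambda,\mu$;
\item those of $\Ext^i(\wedge^d,\Delta(\nu))$, for all $d$ and all partitions $\nu$ of $d$;
\item those of $H^i(B,\chi)$, for all characters $\chi$.
\end{enumerate}
\end{cor}

\begin{rem}
Let $\K$ be algebraically closed and let the entries of $\chi$ have sum zero. By \cite{RV1}, after enough zeros are appended to $\chi$, the cohomology groups of the corresponding line bundle on the flag variety are trivial modules, denoted $H^j_{st}(\chi)$. The general linear group has no higher cohomology with trivial coefficients, so the spectral sequence for induction gives $H^j_{st}(\chi)\simeq H^j(\chi)$. Thus Theorem \ref{unip} realizes every modular $\Ext$ group between Weyl modules as the dual of a cohomology group of a line bundle. Moreover $H^j_{st}(-|\nu|,\nu)$ is the stable cohomology of $\nabla_\nu\Omega$, where $\Omega$ is the cotangent bundle of projective space. By Corollary \ref{equiv}, these special cases determine $\dim H^j_{st}(\chi)$ for all $\chi$.
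\end{rem}

We end with the Specht modules $S^\xi$ of the symmetric group $\Sigma_d$ over $\K$.

\begin{cor}
Let $p$ be odd, and let $\chi$ and $\xi$ be as in Theorem \ref{low}, with $(p-1)g\ge m+2p-3$. For $0\le j\le2p-4$,
\[
\dim H^j(\Sigma_d,S^\xi)=\sum_{i=0}^j\binom{m}{j-i}\dim H^i(B,-\chi).
\]
In particular, for $\chi=0$ this dimension is $\binom mj$.
\end{cor}
\begin{proof}
For $0\le j\le2p-4$ we have $H^j(\Sigma_d,S^\xi)\simeq\Ext^j(\Sym^dF,\nabla_\xi F)$ by \cite[Corollary 6.3]{KN}, with the range as stated in \cite[Proposition 4.1.1]{He}. By contravariant duality this group is $\Ext^j(\Delta(\xi),D_d)$. Now apply Theorem \ref{low} and \eqref{Qlow}.
\end{proof}

\end{document}
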